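# Absence of pseudotransitions of any order in a dilute Ising chain of arbitrary spin in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising chain of arbitrary spin $S$ with a fixed concentration of mobile, interacting nonmagnetic impurities is considered in a magnetic field at all temperatures. The free energy is reduced to a minimum over one variable, which gives the residual entropy at every point of the ground state diagram. It is proved that the $k$-th dimensionless temperature derivative of the free energy is at most $C^k(k!)^2$, where $C$ depends only on $S$, and that the power of $k!$ cannot be lowered. This excludes pseudotransitions of every order. For $S=1/2$ the heat capacity per site is always below $9k_B$. The bound on the derivatives also holds with easy-axis anisotropy and for the dilute Potts chain. With easy-plane anisotropy it fails for every $S\ge1$: a second-order pseudotransition occurs near a boundary whose residual entropy exceeds that of both adjacent phases.

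## 1. Introduction

The free energy of a chain with finitely many site states and finite nearest-neighbor interactions is analytic at $T>0$. For suitable couplings, however, the entropy can come arbitrarily close to a step. Such pseudotransitions are known in many decorated chains [1–3] and are associated with nearly reducible transfer matrices [4]. A conserved concentration permits a weaker anomaly, the second-order pseudotransition, found by Yasinskaya and Panov in a chain with two kinds of charged impurities [5].

The spin-1/2 chain with one kind of impurity was solved in zero field in [6–8] and studied numerically in a field in [9]. Panov [10,11] found its ground state diagram in a field and the residual entropies of the phases and their boundaries. He later observed that the finite-temperature problem leads to quartic equations, and solved them for zero field and for zero dilution [12].

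In [10,11] the absence of pseudotransitions is inferred from the fact that the residual entropy on each boundary exceeds that of the adjacent phases. This inference uses the converse of a criterion conjectured by Rojas [2], and it gives no estimate at $T>0$. Ordinary perturbation theory does not supply a uniform estimate either. At low temperature the gap of the transfer matrix closes in the phase-separated regions, and the compressibility vanishes in the charge-ordered state.

Here all temperature derivatives of the entropy are bounded uniformly in the couplings, the field, the concentration and the temperature. This proves the conclusion of [10,11] without any conjecture. It also extends that conclusion to pseudotransitions of every order, to every spin, to attractive impurities, to easy-axis anisotropy and to Potts spins. We further show that the entropy test alone cannot establish such a result, since it misses a pseudotransition of the easy-plane chain.

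Section 2 derives the free energy, and Section 3 takes its zero-temperature limit. Section 4 bounds the heat capacity for spin 1/2. The main result is proved in Section 5, and its sharpness is shown in Section 6. Section 7 contains the conclusions.

## 2. The free energy at fixed concentration

Each site of a ring of $N$ sites carries an impurity or a spin with $q=2S+1$ values $\sigma=-1,-1+1/S,\dots,1$. Put $P_j=1$, $\sigma_j=0$ on impurities, and $P_j=0$ on spins. The Hamiltonian is

$$\mathcal H=-J\sum_j\sigma_j\sigma_{j+1}+V\sum_jP_jP_{j+1}-h\sum_j\sigma_j+D\sum_j\sigma_j^2. \tag{1}$$

The impurities are annealed, with fixed concentration $0<n<1$. The model of [10,11] has $S=1/2$, $D=0$ and $V>0$. We set $k_B=1$ and write

$$K=\beta J,\quad W=\beta V,\quad H=\beta h,\quad B=-\beta D,\quad \ell=\frac{1-n}{n}.$$

With $\varphi=\lim N^{-1}\ln Z$, the entropy and heat capacity per site are $s=\varphi-\beta\partial_\beta\varphi$ and $\mathcal C=\beta^2\partial_\beta^2\varphi$. All derivatives are taken at fixed $n$.

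The impurities cut the ring into segments, so the classical method of sequence generating functions [13,14] applies. The bond weights are

$$w=e^{-W},\qquad b_\sigma=e^{(H\sigma+B\sigma^2)/2},\qquad A_{\sigma\sigma'}=b_\sigma e^{K\sigma\sigma'}b_{\sigma'}. \tag{2}$$

A segment of $l$ spins between consecutive impurities has weight $Z_0=w$ or $Z_l=b^{T}A^{l-1}b$. Let $\rho$ be the largest eigenvalue of $A$. For $0<y<1/\rho$,

$$G(y)=\sum_{l\ge0}Z_ly^l=w+y\,b^T(1-yA)^{-1}b. \tag{3}$$

The distribution $Z_ly^l/G(y)$ has mean $yG'/G$. This mean increases strictly from $0$ to $\infty$, since its derivative in $\ln y$ is a variance and $G$ has a pole at $1/\rho$.

By counting configurations with one marked impurity, the partition function with $N_0$ impurities is $N/N_0$ times the coefficient of $y^{N-N_0}$ in $G^{N_0}$. Thus

$$Z=\frac{N}{N_0}\,G(y)^{N_0}\,y^{N_0-N}\,\mathrm{Prob}\,(l_1+\dots+l_{N_0}=N-N_0),$$

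where the $l_i$ are independent and have the above distribution. Choose $y$ so that their mean is $(N-N_0)/N_0$. By the local limit theorem the probability is of order $N^{-1/2}$. Hence

$$\varphi=\min_{0<y<1/\rho}\big[n\ln G(y)-(1-n)\ln y\big], \tag{4}$$

and the minimizer is the only root in this interval of

$$yG'(y)=\ell\,G(y). \tag{5}$$

This derivation holds for any positive $w$, $b$ and any symmetric $A$ with positive entries. For the model of [10,11],

$$G(y)=e^{-W}+\frac{2y\cosh H-4y^2\sinh K}{1-2ye^K\cosh H+2y^2\sinh2K},$$

so (5) is at most quartic, in agreement with [12].

## 3. Residual entropy of the phases and phase boundaries

Share each on-site energy equally between the two adjacent bonds. Let $e_i$ be the lowest energy of a bond with $i=0,1,2$ impurity ends. The average of $i$ over the bonds is $2n$, so subtracting an affine function of $i$ from the bond energies changes $\mathcal H$ only by a constant.

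Subtract the line through the points $(i,e_i)$ that forms their lower convex envelope at $i=2n$. With $U=e_0+e_2-2e_1$, this line passes through:

- $i=0,2$ if $U<0$;
- all three points if $U=0$;
- $i=0,1$ if $U>0$ and $n\le1/2$;
- $i=1,2$ if $U>0$ and $n>1/2$.

All bond energies are now nonnegative. Define $G_0$ and $\rho_0$ like $G$ and $\rho$, with weight 1 for bonds of zero energy and weight 0 for all others.

Set $G=+\infty$ for $y\ge1/\rho$. As $\beta\to\infty$, $G(y)$ decreases to $G_0(y)$ for $y<1/\rho_0$ and stays infinite otherwise. The limit of (4) is therefore an infimum over $\beta$, which commutes with the infimum over $y$:

$$s_0=\inf_{0<y<1/\rho_0}\big[n\ln G_0(y)-(1-n)\ln y\big]. \tag{6}$$

This quantity is nonnegative. Indeed, in the first three cases $\rho_0\ge1$, with $G_0\ge1$ in the first two and $G_0\ge y$ in the third. In the fourth case $G_0\ge1+y$. Thus $\varphi$ is convex and nonincreasing with a finite limit, so $\beta\partial_\beta\varphi\to0$. Consequently $s_0=\lim_{T\to0}s$.

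For $D=0$ the spin–spin bond energy is affine in each spin. Hence $e_0=\min(-J-|h|,J)$, $e_1=-|h|/2$, $e_2=V$, and

$$U=\min(V-J,\;V+J+|h|).$$

Let $g_0(y)$ count the nonempty segments whose inner bonds have energy $e_0$ and whose end bonds have energy $e_1$. For $h>0$ both end spins equal 1. The inner bonds are $(1,1)$ if $J>-h/2$, and $(\pm1,\mp1)$ if $J<-h/2$. At $J=-h/2$ the bond energy is $\frac h2[(1-\sigma)(1-\sigma')-1]$, so every bond containing a spin 1 is allowed. At $h=0$ all end bonds are allowed. This gives Table I.

**Table I.** Ground state segments for $D=0$.

| Region | $g_0(y)$ | $\rho_0$ |
|---|---|---|
| $h\ne0$, $J>-\lvert h\rvert/2$ | $y/(1-y)$ | $1$ |
| $h\ne0$, $J<-\lvert h\rvert/2$ | $y/(1-y^2)$ | $1$ |
| $h\ne0$, $J=-\lvert h\rvert/2$ | $y/(1-y-2Sy^2)$ | $(1+\sqrt{1+8S})/2$ |
| $h=0$, $J\ne0$ | $qy+2y^2/(1-y)$ | $1$ |
| $h=J=0$ | $qy/(1-qy)$ | $q$ |

The function entering (6) is

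$$G_0=\begin{cases}1,&U<0,\\ 1+g_0,&U=0,\\ g_0,&U>0,\ n\le1/2,\\ 1+g_0'(0)\,y,&U>0,\ n>1/2.\end{cases} \tag{7}$$

In the last case $\rho_0=0$; otherwise $\rho_0$ is taken from the table. Equations (6) and (7) cover all $S,J,V,h,n$, including the points where boundaries meet. They require no choice of phases to be mixed.

For example, on the spin-flip line with $U>0$ and $n<1/2$,

$$s_0=(2n-1)\ln y-n\ln(1-y-2Sy^2),$$

where $y$ is the positive root of $2Sy^2+(1-n)y=1-2n$. For $S=1/2$ and $n=1/6$ this equals $\ln2$, as in [11].

On the line $|h|=-J-V>0$ with $V>0$, the entropy is independent of $S$. It is largest when $yG_0=1$, where it equals $\ln(2\cos\frac\pi7)$. This is the value $0.589$ reported in [11].

## 4. Heat capacity of the spin-1/2 chain

For $S=1/2$ and all $J,V,h,n,T$ we show that

$$\mathcal C\le\Big(\frac{\sqrt{12}}{e}+\sqrt{\frac8e}\Big)^2<9. \tag{8}$$

In particular, $|s(T_2)-s(T_1)|\le9|\ln(T_2/T_1)|$, so the entropy cannot approach a step.

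Take $h\ge0$. Let $\mathcal T$ be the grand canonical transfer matrix on the states $+,0,-$, where $0$ is an impurity of activity $e^\xi$. Let $\lambda$ and $u$ be its Perron eigenvalue and eigenvector. The equilibrium state is the Markov chain $\mathcal P_{ab}=\mathcal T_{ab}u_b/(\lambda u_a)$ [8,12], with stationary probabilities $p_a$. We have $\mathcal P_{++}\ge\mathcal P_{--}$. Also $p_-\le p_+$, because $\ln\lambda$ is even and convex in $H$.

Since $\varphi=\min_\xi(\ln\lambda-n\xi)$, the heat capacity is at most $\beta^2d^2\ln\lambda/d\beta^2$ along any straight line $\xi(\beta)$ through the minimizer. This derivative is the variance per site of

$$\sum_j\big[-\ln\mathcal P_{a_ja_{j+1}}+\xi'\delta_{a_j,0}\big], \tag{9}$$

where $\xi'$ can be chosen freely through the slope of the line. Constants and telescoping terms do not affect the variance per site.

Put $s_a=-\sum_b\mathcal P_{ab}\ln\mathcal P_{ab}$ and $\gamma=1-\mathcal P_{--}$, and define

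$$X_{ab}=-\ln\mathcal P_{ab}-s_a,\qquad Y_{ab}=\delta_{b,-}-\mathcal P_{a-},\qquad r=\frac{s_--s_+}{\gamma+\mathcal P_{+-}}.$$

Then

$$X+rY=-\ln\mathcal P_{ab}+r(\delta_{b,-}-\delta_{a,-})+\big[r(\delta_{a,-}-\mathcal P_{a-})-s_a\big].$$

By the choice of $r$, the last bracket has the same value at $a=+$ and $a=-$. So $X+rY$ is a summand of the form (9), up to a constant and a telescoping term. Its mean given $a$ is zero, so its values on different bonds are uncorrelated. Therefore $\mathcal C\le\langle(X+rY)^2\rangle$.

Since $x\ln^2x\le4/e^2$ on $[0,1]$, we have $\langle X^2\rangle\le12/e^2$. Stationarity gives

$$\langle Y^2\rangle\le p_-\gamma+\sum_{a\ne-}p_a\mathcal P_{a-}=2p_-\gamma\le\gamma.$$

Both spin states are left with probability at most $\gamma$, so $0\le s_\pm\le\gamma\ln(2e/\gamma)$. Hence $r^2\langle Y^2\rangle\le\gamma\ln^2(2e/\gamma)\le8/e$. The triangle inequality now gives (8).

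## 5. Absence of pseudotransitions of any order

We say that a family of chains has a pseudotransition if, along some sequence of parameters and temperatures $T_p$, the entropy as a function of $T/T_p$ tends to a limit that is not infinitely differentiable. A step in the limit is a first-order pseudotransition, and a kink is a second-order one. The bound (8) excludes only steps.

**Main result.** *For every $S$ there is a constant $C$ such that*

$$\big|\beta^k\partial_\beta^k\varphi\big|\le C^k(k!)^2,\qquad k=2,3,\dots, \tag{10}$$

*for all real $J,V,h$, all $D\le0$, all $0<n<1$ and all $T>0$.*

Each derivative $(T\partial_T)^ks$, $k\ge1$, is a fixed linear combination of the quantities in (10). By the Arzelà–Ascoli theorem, every limit of rescaled entropies is then infinitely differentiable. So there is no pseudotransition of any order.

If (10) failed, there would be a sequence of parameter points whose $j$-th member violates it with $C=j$. It is therefore enough to show that every sequence has a subsequence on which (10) holds with one constant. Below, the positive constants $C,c,\delta$ may depend on $S$ and on the subsequence, but not on its member or on $k$. We discard finitely many members when convenient, and we take $H\ge0$.

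### 5.1. Normalization of the weights

Let $\theta=(\theta_i)$ be the logarithms of the weights $w$, $b_\sigma$, $A_{\sigma\sigma'}$ with $\sigma\le\sigma'$. Let $\Phi(\theta)$ be the right side of (4). The replacement

$$(w,b,A)\to(zw,\sqrt{zy_0}\,b,y_0A)$$

turns $G(y)$ into $zG(y_0y)$ and adds $n\ln z+(1-n)\ln y_0$ to $\Phi$. Take $y_0$ to be the minimizer and $z=1/G(y_0)$. From now on the symbols denote these normalized weights, so that

$$G(1)=1,\qquad G'(1)=\ell,\qquad \varepsilon\equiv1-\rho>0.$$

The $Z_l$ now form a probability distribution with mean $\ell$. All weights are at most 1, since $w=Z_0$, $|b|^2=Z_1$ and $A_{\sigma\sigma'}\le\rho$. Applying the replacement with $z^t,y_0^t$ at inverse temperature $t\beta$ shows that

$$\beta^k\partial_\beta^k\varphi=\frac{d^k}{dt^k}\Phi(t\theta)\Big|_{t=1},\qquad k\ge2. \tag{11}$$

The unit Perron vector $v$ of $A$ satisfies

$$(b\cdot v)^2\ge\kappa|b|^2,\qquad\kappa=q^{-3}. \tag{12}$$

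To prove this, note that $A_{\sigma\sigma'}$ is convex in $\sigma$, because $B\ge0$. The same is then true of $v_\sigma=\rho^{-1}\sum_{\sigma'}A_{\sigma\sigma'}v_{\sigma'}$ and of $v_\sigma^2$. In particular, $v_\sigma^2\le v_{-\sigma}^2+v_1^2$ for $0<\sigma<1$.

For the weights (2), $\ln\rho$ is even and convex in $H$, so $\sum_\sigma\sigma v_\sigma^2=\partial_H\ln\rho\ge0$. These two inequalities give $v_{-1}^2\le qv_1^2$. The maximum of $v_\sigma^2$ is attained at $\sigma=\pm1$, so $v_1^2\ge q^{-2}$. Finally $b_1^2\ge|b|^2/q$, which proves (12).

The spectral decomposition of $A$ and (12) give

$$Z_l\le|b|^2\rho^{l-1}\quad(l\ge1),\qquad Z_l\ge\kappa|b|^2\rho^{l-1}\quad(l\text{ odd}). \tag{13}$$

Applied to $1-w=b^T(1-A)^{-1}b$ and $\ell=b^T(1-A)^{-2}b$, they also give

$$\frac{\kappa|b|^2}{\varepsilon}\le1,\qquad\frac{\kappa|b|^2}{\varepsilon^2}\le\ell\le\frac{|b|^2}{\varepsilon^2},\qquad\ell\le\frac1\varepsilon. \tag{14}$$

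### 5.2. Reduction to complex weights

The difficulty in (11) is that $\theta$ is unbounded. We will use the fact that its large components multiply exponentially small weights. Consider a decomposition

$$\theta=\sum_{j=1}^pL_jd_j,\qquad L_j\ge0,$$

with $p$ and the vectors $d_j$ bounded, such that

$$e^{\theta_i}\le Ce^{-cL_j}\quad\text{whenever }(d_j)_i\ne0. \tag{15}$$

One example is the coordinate decomposition, in which $-d_j$ are the coordinate vectors and $L_j=-\theta_j$.

For complex $\eta$, let $A(\eta)$ and $G(y,\eta)$ be formed from $\theta+\sum_j\eta_jd_j$. Sections 5.3–5.5 construct a decomposition and a holomorphic root $y(\eta)$ of (5) on a polydisc $|\eta_j|<\delta$. For real $\eta$ this root is the minimizer, and throughout the polydisc

$$|y|\le2,\qquad|G-1|\le\tfrac12,\qquad\|(1-yA(\eta))^{-1}\|\le C/\varepsilon. \tag{16}$$

We first show that this implies (10).

The function $\Psi(\eta)=n\ln G-(1-n)\ln y$ continues $\Phi$ holomorphically. By (5), its first derivatives can be calculated at fixed $y$. Put $\psi=(1-yA)^{-1}b$, with the perturbed weights. The derivatives of $G$ with respect to the three kinds of $\theta_i$ are

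$$w,\qquad2yb_\sigma\psi_\sigma,\qquad(2-\delta_{\sigma\sigma'})y^2A_{\sigma\sigma'}\psi_\sigma\psi_{\sigma'}.$$

By (14) and (16), $n|\psi|^2\le Cn|b|^2/\varepsilon^2\le Cn\ell\le C$, and hence also $n|\psi|\le C$. Thus $|n\,\partial G/\partial\theta_i|\le Ce^{\theta_i}$. By (15), on the whole polydisc

$$|\partial_j\Psi|\le Ce^{-cL_j}. \tag{17}$$

For $t$ near 1, $\Phi(t\theta)=\Psi((t-1)L)$. So (11) equals

$$\sum_{j_1,\dots,j_k}L_{j_1}\cdots L_{j_k}\,\partial_{j_1}\cdots\partial_{j_k}\Psi(0).$$

In each term, take first the derivative whose amplitude is largest, and call that amplitude $L_*$. Apply (17) to this derivative and Cauchy's estimate to the other $k-1$. The term is at most

$$CL_*^ke^{-cL_*}(k-1)!\,\delta^{1-k}\le Cc^{-k}k!\,(k-1)!\,\delta^{1-k}.$$

There are $p^k$ terms, so (10) follows.

To construct the root we use two standard consequences of Cauchy's estimates and Rouché's theorem. Both concern holomorphic functions bounded by $C$ on a polydisc of radius $\delta$.

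1. A function equal to 1 at the origin is $1+O(\delta')$ on the polydisc of radius $\delta'\le\delta/2$.
2. If $R(0,0)=0$ and $|\partial_\zeta R(0,0)|\ge c$, then $R(\zeta,\eta)=0$ has a unique small root $\zeta(\eta)$. It is holomorphic on a polydisc whose radius depends only on $C,c,\delta,p$. It is real for real $\eta$ if $R$ is real for real arguments.

Passing to a subsequence, we may assume that either $\varepsilon\ge\varepsilon_0>0$ or $\varepsilon\to0$.

### 5.3. Short segments

Let $\varepsilon\ge\varepsilon_0$, so that $\ell\le1/\varepsilon_0$. The variance of $l$ may be arbitrarily small here, as it is in the charge-ordered state. We therefore compare the positive and negative parts of (5). Use the coordinate decomposition, put $y=e^\zeta$, and write (5) as $F_+=F_-$, where

$$F_\pm(\zeta,\eta)=\sum_{\pm(l-\ell)>0}|l-\ell|\,Z_l(\eta)e^{\zeta l}.$$

At the origin both sides have the same value $F>0$.

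For $|\zeta|,|\eta_j|<\delta$ we have $|Z_l(\eta)e^{\zeta l}|\le Z_le^{(2l+1)\delta}$. Choose $\delta$ with $e^{2\delta}(1-\varepsilon_0)<1$. Then $G$ and $(1-yA(\eta))^{-1}$ are bounded, by termwise comparison.

Let $l_0$ be the odd integer in $[\ell+1,\ell+3)$. It is bounded, so the terms with $l<l_0$ contribute at most $CF$ to $|F_\pm|$. For $l\ge l_0$, (13) gives

$$Z_l\le\kappa^{-1}Z_{l_0}\rho^{l-l_0}\le\kappa^{-1}F\rho^{l-l_0},$$

so these terms also contribute at most $CF$.

Thus $F_\pm/F$ are bounded and equal 1 at the origin. On a smaller polydisc, $R=\ln(F_+/F_-)$ is holomorphic and bounded. The derivative $\partial_\zeta R(0,0)$ is an average of integers above $\ell$ minus an average of integers below $\ell$, so it is at least 1. The two facts above give the root and (16).

### 5.4. Long segments

Let $\varepsilon\to0$. We claim that, for a suitable decomposition, the Perron eigenvalue has a holomorphic continuation $\rho(\eta)$ close to 1, with

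$$\|(1-yA(\eta))^{-1}\|\le\frac C\varepsilon\quad\text{for}\quad y=\frac{\rho\,e^{\varepsilon\zeta}}{\rho(\eta)},\quad|\zeta|,|\eta_j|<\delta. \tag{18}$$

Assume this for the moment. By (14), both $G$ and $y\,\partial_yG/\ell=y\,b^T(1-yA)^{-2}b/\ell$ are bounded. Both equal 1 at the origin. Hence $R=\ln[y\,\partial_yG/(\ell G)]$ is holomorphic and bounded on a smaller polydisc, and

$$\partial_\zeta R(0,0)=\frac\varepsilon\ell\sum_l(l-\ell)^2Z_l.$$

Keep only the odd $l$ between $2/\varepsilon$ and $3/\varepsilon$. By (13) and (14), they contribute at least $c|b|^2/\varepsilon^3\ge c\ell/\varepsilon$ to the sum. So $\partial_\zeta R(0,0)\ge c$, and the root satisfying (16) exists. For real $\eta$ we have $0<y\rho(\eta)=\rho e^{\varepsilon\zeta}<1$, so this root is the minimizer.

It remains to prove (18). Pass to a subsequence with $A\to A^*$. The matrix $A^*$ is symmetric and nonnegative, with largest eigenvalue 1.

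Suppose that this eigenvalue is simple, and use the coordinate decomposition. Near $A^*$ the eigenvalue and its spectral projector are bounded holomorphic functions of the matrix [15]. On its eigenline, $1-yA(\eta)$ equals

$$1-\rho e^{\varepsilon\zeta}=\varepsilon\,(1+O(\delta)). \tag{19}$$

On the complementary invariant subspace the inverse is bounded, because $y$ is close to 1. This proves (18) when the eigenvalue is simple.

### 5.5. The ferromagnetic limit

Suppose that the eigenvalue 1 of $A^*$ is degenerate. By the Perron–Frobenius theorem, $A^*$ has at least two nonzero irreducible blocks. By convexity, each row attains its maximum in column $1$ or $-1$. So every nonzero block contains one of these two states.

It follows that $A^*_{1,-1}=0$ and $A^*_{1,1},A^*_{-1,-1}>0$. Hence $e^{-4K}=A_{1,-1}^2/(A_{1,1}A_{-1,-1})\to0$. Write $A=e^\alpha\hat A$, where

$$\begin{aligned}\hat A_{\sigma\sigma'}&=\exp\big[K(\sigma\sigma'-1)+\tfrac B2(\sigma^2+\sigma'^2-2)+\tfrac H2(\sigma+\sigma')\big],\\ b_\sigma&=\bar b\,\exp\big[\tfrac B2(\sigma^2-1)+\tfrac H2\sigma\big].\end{aligned} \tag{20}$$

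The entries $e^{\alpha\pm H}$ of $A$ have positive limits, and all others tend to zero. Degeneracy therefore forces $\alpha\to0$, $H\to0$ and $A^*=\mathrm{diag}(1,0,\dots,0,1)$.

In this regime a field perturbation of fixed size would cause a level crossing, so we perturb $H$ only in proportion to itself. Decompose $\theta$ according to (20) into five terms with amplitudes

$$L=(-\ln w,\;-\ln\bar b,\;K,\;B,\;1).$$

The last term collects the contributions of $\alpha$ and $H$. We have $\bar b^2=b_1b_{-1}\le1$ and $b_\sigma\le2\bar b$. A weight containing $K$ is at most $2e^{-K/S}$, and a weight containing $B$ is at most $2e^{-B/(2S)}$. So (15) holds.

The perturbation shifts $K$ and $B$ by $\eta_3$ and $\eta_4$, and multiplies $\alpha$ and $H$ by $1+\eta_5$. Thus $\hat A(\eta)\to A^*$ uniformly for $|\eta_j|\le1$.

Let $\Pi$ be the spectral projector of $\hat A$ for its two eigenvalues near 1. Let $\bar\lambda$ be their mean, and put $Q=(\hat A-\bar\lambda)\Pi$. These are holomorphic functions of $\hat A$ near $A^*$ [15]. At $\eta=0$ the two eigenvalues are $\bar\lambda\pm\Delta$, where $\Delta=\|Q\|>0$. We now show that

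$$\|Q(\eta)\|\le C(e^{-2K}+H)\le C'\Delta. \tag{21}$$

First set $H=0$. The two eigenvectors are then even and odd under spin reversal. Eliminating their components with $|\sigma|<1$ gives

$$\lambda_{e,o}=\Sigma_1(\lambda_{e,o})\pm\Sigma_{-1}(\lambda_{e,o}).$$

Here $\Sigma_{\pm1}(\lambda)$ is a sum over paths from $1$ to $\pm1$ whose intermediate states have $|\sigma|<1$. Each step has weight $\hat A_{\sigma\sigma'}$, and each intermediate state has weight $1/\lambda$. Since $\Sigma_1'\to0$ near $\lambda=1$,

$$\lambda_e-\lambda_o=(1+o(1))\,[\Sigma_{-1}(\lambda_e)+\Sigma_{-1}(\lambda_o)].$$

Use the identity

$$1-\sigma\sigma'=(\sigma-\sigma')+(1-\sigma)(1+\sigma').$$

Along a path from $1$ to $-1$ the first terms sum to 2. The second terms are nonnegative, and at least $S^{-2}$ for a step between intermediate states. Summing a geometric series gives $|\Sigma_{-1}|\le Ce^{-2K}$ for $|\eta_j|\le1$.

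At $\eta=0$ all terms are positive, and the direct step gives $\Sigma_{-1}\ge e^{-2K}$. The even and odd parts of $\Pi$ are bounded. So at $H=0$ we have $\|Q(\eta)\|\le Ce^{-2K}$ and $\|Q(0)\|\ge ce^{-2K}$.

Now restore $H$. The derivative $\partial_HQ$ tends uniformly to $\mathrm{diag}(1,0,\dots,0,-1)$, which gives the first inequality in (21). At $\eta=0$, spin reversal shows that $\|Q\|$ is even in $H$. Therefore

$$\Delta\ge\tfrac12\big\|Q|_{H}-Q|_{-H}\big\|\ge\tfrac12H,\qquad ce^{-2K}\le\big\|Q|_{H=0}\big\|\le\Delta+CH.$$

This gives the second inequality in (21).

By (21), $\mathrm{tr}\,Q(\eta)^2/(2\Delta^2)$ is bounded, and it equals 1 at the origin. For small $\delta$, the root $\Delta(\eta)=[\frac12\mathrm{tr}\,Q(\eta)^2]^{1/2}$ is thus holomorphic and equals $\Delta(1+O(\delta))$. The eigenvalues $\bar\lambda\pm\Delta(\eta)$ have bounded projectors $\frac12[\Pi\pm Q/\Delta(\eta)]$.

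Take $\rho(\eta)=e^{\alpha(1+\eta_5)}(\bar\lambda+\Delta(\eta))$. On the first eigenline, $1-yA(\eta)$ equals (19). On the second it equals (19) plus

$$\frac{2\rho e^{\varepsilon\zeta}\Delta(\eta)}{\bar\lambda+\Delta(\eta)},$$

which has positive real part. On the kernel of $\Pi$ it is close to the identity. This proves (18) and completes the proof of (10).

### 5.6. Magnetization and the Potts chain

Fix $\Lambda>0$ and consider the region $J\le\Lambda\max(|h|,T)$. The limit of Section 5.5 cannot occur there, so (17) holds for the coordinate decomposition. The magnetization $M=\partial_H\varphi$ and $T\chi=\partial_H^2\varphi$ are derivatives of $\Phi$ along a fixed vector. One or two additional Cauchy estimates in Section 5.2 therefore give

$$|\beta^k\partial_\beta^kM|+|\beta^k\partial_\beta^k(T\chi)|\le C(S,\Lambda)^{k+1}(k!)^2,\qquad k\ge0.$$

Some restriction on $J$ is needed here, since $T\chi$ diverges as $T\to0$ already in the pure ferromagnetic chain at $h=0$.

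The bound (10) also holds, with $C=C(q)$, for the dilute $q$-state Potts chain with exchange $-J\delta_{\sigma\sigma'}$ and field term $-h\delta_{\sigma,1}$, for all real $J,V,h$. We vary together the weights related by permutations of the colors $2,\dots,q$. Then only the restriction of $A$ to the two-dimensional symmetric subspace enters $G$ and $\psi$. This restriction is proportional to

$$\hat A=\begin{pmatrix}e^H&\sqrt{q-1}\,e^{H/2-K}\\ \sqrt{q-1}\,e^{H/2-K}&1+(q-2)e^{-K}\end{pmatrix}.$$

Only two steps of the proof depend on the model.

For (12), note that $v_1^2=\partial_H\ln\rho$ increases with $H$ and equals $1/q$ at $H=0$. So $b$ and $v$ have their largest components in the same place, and (12) holds with $\kappa=q^{-2}$.

For Section 5.5, a degenerate limit again requires $K\to\infty$ and $H\to0$. Use the same decomposition, with $K(\delta_{\sigma\sigma'}-1)$ as the exchange term and without $B$. Now $Q$ is the traceless part of the displayed matrix. Its entries give (21) directly, with $e^{-K}+|H|$ in the middle. The rest of the proof is unchanged.

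## 6. Sharpness of the bound

### 6.1. Growth with the order

The power of $k!$ in (10) cannot be lowered, even for the model of [10,11]. Take $J=h=D=0$ and $a=\frac12-n>0$. Then $G=w+qy/(1-qy)$ with $w=e^{-W}$. By (5), the concentration of impurity pairs $x_{00}=-\partial_W\varphi=nw/G$ satisfies $x_{00}(2a+x_{00})=w(n-x_{00})^2$. Hence

$$x_{00}=\frac{\sqrt{a^2+wn(1-n)}-a-nw}{1-w}.$$

For large $k$, choose $n$ so that $a^2=e^{-k}n(1-n)$, and put $W=k+z$. Then $a\sim\frac12e^{-k/2}$, and uniformly for complex $|z|\le3$,

$$x_{00}=a\big(\sqrt{1+e^{-z}}-1\big)+O(e^{-k}).$$

The nearest singularities of the square root are $z=\pm i\pi$. There it behaves as $\sqrt\pi\,e^{\mp i\pi/4}(1\mp z/i\pi)^{1/2}$. By Darboux's method [16], its $j$-th Taylor coefficient is

$$-\pi^{-j}j^{-3/2}\big[\cos(\pi/4+j\pi/2)+o(1)\big].$$

The cosine always has modulus $1/\sqrt2$. The remainder contributes $O(e^{-k}3^{-j})$ to the $j$-th coefficient of $x_{00}$. At $j=k-1$ this is negligible, because $3\sqrt e>\pi$. At $W=k$ we obtain, for all large $k$,

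$$|\beta^k\partial_\beta^k\varphi|\ge c\,k^{k-3/2}(k-1)!\,(\pi\sqrt e)^{-k}\ge2^{-k}(k!)^2.$$

The last step uses Stirling's formula and $\sqrt e/\pi>1/2$.

### 6.2. Easy-plane anisotropy and the entropy criterion

The condition $D\le0$ cannot be dropped for any $S\ge1$ or any $n$. Let $\sigma_0=\min|\sigma|$. This minimum is attained by $\nu=1$ state for integer $S$ and by $\nu=2$ states otherwise. Fix $J>0$ and consider the family

$$D=J-\frac{2x}{1-\sigma_0^2},\qquad V=J\sigma_0^2+x,$$

with $x$ small.

As in Section 3, subtract an affine function from the bond energies, now chosen so that the bonds $(\sigma_0,\sigma_0)$ and ($\sigma_0$, impurity) have zero energy. An impurity pair then has energy $x$. A bond $(\sigma,\sigma)$ has energy $-2x(\sigma^2-\sigma_0^2)/(1-\sigma_0^2)$. Bonds between unequal spins, and bonds between an impurity and a spin with $|\sigma|>\sigma_0$, have energies bounded below by a positive constant.

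For $x\ne0$ we find $U=-|x|<0$ and $\rho_0=1$, so (6) gives $s_0=0$. At $x=0$ we have $G_0=1+\nu y/(1-y)$, so

$$s_0\ge-n\ln n-(1-n)\ln(1-n)>0.$$

The boundary entropy exceeds that of both phases. The test used in [10,11] would therefore predict no pseudotransition.

Now let $x\to0^+$ at fixed $\tau=x/T$. We have $\rho\ge e^{2\tau}$ and $G\ge e^{-\tau}+\nu y/(1-y)$. Both become equalities in the limit, the second for $y<e^{-2\tau}$. Hence (4) converges to

$$\min_{u\le-2\tau}f(u,\tau),\qquad f=n\ln\Big(e^{-\tau}+\frac{\nu e^u}{1-e^u}\Big)-(1-n)u.$$

Here $f_{uu}>0$. At the endpoint $u=-2\tau$ we have $f_u=n\,[m(\tau)-\ell]$, where

$$\frac1{m(\tau)}=\frac{e^\tau(1-e^{-2\tau})^2}{\nu}+1-e^{-2\tau}.$$

The function $m$ decreases from $\infty$ to $0$ with $m'<0$. So $m(\tau_p)=\ell$ has a unique root.

For $\tau<\tau_p$ the minimum is interior. For $\tau>\tau_p$ it lies at the endpoint, and it exceeds the unconstrained minimum by

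$$\frac{n^2m'(\tau_p)^2}{2f_{uu}}(\tau-\tau_p)^2+O\big((\tau-\tau_p)^3\big).$$

The limit is continuously differentiable, so by convexity the entropies converge as well. The limiting heat capacity jumps at $T_p=x/\tau_p$ by $n^2\tau_p^2m'(\tau_p)^2/f_{uu}>0$.

This is a second-order pseudotransition. Below $T_p$, impurity-free domains with $|\sigma|=1$ separate from a mixture of impurities and low-spin sites. The same phase-separation mechanism was identified in [5] for a different model, at boundaries that do satisfy the Rojas criterion.

## 7. Conclusions

The free energy of the dilute Ising chain of any spin has been reduced to the minimum (4), and its residual entropy has been obtained on the whole ground state diagram. For $D\le0$, all temperature derivatives of the free energy obey the bound (10), uniformly in the couplings, the field, the concentration and the temperature. The dilute Ising, easy-axis Blume–Capel and Potts chains therefore have no pseudotransition of any order. The constant in (10) comes from a compactness argument and is not explicit, whereas for spin 1/2 the heat capacity has the explicit bound $9k_B$.

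For the Ising chain, the factor $(k!)^2$ is optimal up to exponential factors. The easy-plane chain has a second-order pseudotransition for every $S\ge1$ and every concentration. It shows that, at fixed concentration, an excess of residual entropy on a phase boundary does not by itself exclude a pseudotransition.
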